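\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ii{\mathbf{i}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\newcommand{\sh}[1]{\llbracket #1\rrbracket}

\title{Spaces of self-adjoint differential operators with periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The self-adjoint differential operators of order $2n$ on the circle whose solutions are all periodic, or all antiperiodic, correspond to closed nondegenerate curves in the flag manifold of $Sp(2n,\R)$. We calculate the integral homology of the spaces of such operators, for every $n\geq 3$ and every value of the Maslov index. It is free and concentrated in even degrees. It is the direct sum of the homology of a space of integral quadratic lattices and of a homogeneous part of a polynomial ring in $n$ variables. Explicit formulas for the degrees of the generators are given.
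\end{abstract}

\maketitle

\section{Introduction}

A linear differential equation on the circle all of whose solutions are periodic determines a closed nondegenerate (locally convex) curve. The components of the spaces of such equations are symplectic leaves of the Gelfand--Dickey bracket \cite{OK}. They were counted by Little \cite{Li} and M.~Shapiro \cite{Sh}. The homotopy types were found by Saldanha \cite{Sa} for equations of order $3$ and by Alves, Goulart and Saldanha \cite{AGS} for order $4$, and Goulart and Saldanha \cite{GoS} constructed a CW-model for every order. These results concern the groups $SL(n,\R)$, but the Drinfeld--Sokolov construction \cite{DS} poses the same problem for every split simple group. In this paper we solve it, at the level of integral homology, for $Sp(2n,\R)$, that is, for self-adjoint equations. We know of no earlier calculation of the higher homology of these spaces.

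Fix $n\geq 3$. Consider the operators
\begin{equation}\label{e:Operator}
	\partial^{2n}+\sum_{j=0}^{n-1}\partial^j p_j\partial^j,\qquad p_j\in C^\infty(\R/\Z,\R),
\end{equation}
all of whose solutions satisfy $y(t+1)=sy(t)$, where $s=\pm1$ is fixed. The solutions that vanish at $t$ to order at least $n$ form a Lagrangian subspace $V_t$ of the space of solutions. The number $d=\sum_{0\leq t<1}\dim (V_t\cap V_0)$ is \emph{the Maslov index} of the operator. Let $\Op(s,d)$ be the space of operators with given $s$ and $d$, with the $C^\infty$ topology. The pair $(s,d)$ lies in the group
\[
	Z=\{(s,d)\in\{\pm1\}\times\Z:\; s^n=(-1)^d\}.
\]

We compare $\Op(s,d)$ with a space of framed positive loops of Lagrangian subspaces. Let $L^+(s,d)$ be the space of smooth maps $g:\R\to U(n)$ such that $g(0)=I$, $g(t+1)=sg(t)$, the argument of $\det g$ increases by $\pi d$ on $[0,1]$, and the imaginary part of $g^{-1}g'$ is positive definite.

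\begin{df}
	Let $\Z[\xi_1,\dots,\xi_n]$ be the polynomial ring whose generators have the following \emph{degrees} $|\xi_i|$ and \emph{weights} in $Z$:
	\[
	\begin{array}{c|cccc}
		& i<n,\ i\text{ odd} & i<n,\ i\text{ even} & i=n\text{ odd} & i=n\text{ even}\\ \hline
		\text{degree} & 2i & 2i-2 & n-1 & n-2\\
		\text{weight} & (1,2) & (1,0) & (-1,1) & (-1,0)
	\end{array}
	\]
	The span of the monomials of weight $z$ is denoted by $\Z[\xi_1,\dots,\xi_n]_z$.
\end{df}

\begin{thm}\label{t:Split}
	For $n\geq 3$ and $(s,d)\in Z$ there is an isomorphism of graded groups
	\[
		H_*(\Op(s,d))\cong H_*(L^+(s,d))\oplus \Z[\xi_1,\dots,\xi_n]_{(-s,\,d-n)}.
	\]
\end{thm}

Next we calculate the first summand. Write $x_+=\max(x,0)$, and let $[\,\cdot\,]$ be $1$ or $0$ according to whether the enclosed condition holds. Put $c=(1+s)/2$ and
\begin{gather*}
	\Lambda(s,d)=\Big\{\lambda\in\Z^n:\; 2\sum_i\lambda_i=d-n+cn,\quad \lambda_i+\lambda_{n+1-i}\geq c\ \text{ for all } i\Big\},\\
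	r(\lambda)=\sum_{i\neq j}\big(\lambda_i-\lambda_j-[i>j]\big)_+-\sum_{i\leq j}\big(c-\lambda_i-\lambda_j-[i+j\leq n+1]\big)_+.
\end{gather*}

\begin{thm}\label{t:Lattices}
	The group $H_*(L^+(s,d))$ is free, with one generator of degree $2r(\lambda)$ for every $\lambda\in\Lambda(s,d)$.
\end{thm}

Thus $H_*(\Op(s,d))$ is free and vanishes in odd degrees. For example, if $n=3$, the Poincar\'e series of $\Op(-1,3)$ is $3/(1-t^2)$ and that of $\Op(1,4)$ is $(1+2t^2)/(1-t^2)$. We do not treat the case $n=2$, nor skew-adjoint operators of odd order.

The proof encodes spaces of directed paths as idempotent sheaves on a group. Projectors of this kind were introduced by Tamarkin \cite{T} (see also \cite{GuS}), and ours is analogous to the infinite twists in Hecke categories \cite{H}. The special role of central elements, which underlies Section \ref{s:Filtration}, was discovered for $SL(n,\R)$ in \cite{GoS}. The numbers $|\xi_i|+1$ are the degrees of the generators of $H^*(SO(n)\times SO(n+1);\mathbb{Q})$; such a relation between real flag manifolds and the Langlands dual group was observed by Casian and Kodama \cite{CK}. The stratification in Section \ref{s:Lattices} is modelled on \cite{PS} and \cite{GKM}.

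\section{Positive curves}

In this Section we replace operators by curves in a Lie group and fix notation for Bruhat cells.

Let $Sp(2n,\R)=U(n)B$ be the Iwasawa decomposition, where $B$ is the identity component of a Borel subgroup. The group $B$ is contractible. Put $\ii=\sqrt{-1}$. The universal cover of $U(n)$ is
\[
	K=\{(g,\varphi)\in U(n)\times\R:\; \det g=e^{\ii\pi\varphi}\}.
\]
Let $M\subseteq K$ be the preimage of the group of real diagonal matrices. It is discrete and abelian. We identify $Z$ with the preimage of $\{\pm I\}$. The differences of the Chevalley generators are
\[
	a_i=E_{i+1,i}-E_{i,i+1}\quad (i<n),\qquad a_n=\ii E_{nn}.
\]
For $m\in M$ we have $\Ad(m)a_i=\pm a_i$, and $m\in Z$ if and only if $m$ commutes with $a_1,\dots,a_{n-1}$. Define cones in $\mathfrak{u}(n)$ by
\[
	C=\sum_i\R_{\geq0}\,a_i,\qquad C^+=\mathfrak{so}(n)+\ii\,\{\text{positive semidefinite real matrices}\}.
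\]
For $z\in Z$, let $L(z)$ be the space of smooth curves $g:\R\to K$ such that $g(0)=1$, $g(t+1)=zg(t)$ and $g^{-1}g'=\sum\kappa_ia_i$ with all $\kappa_i>0$. The space $L^+(z)$ has the same description, with $g^{-1}g'$ in the interior of $C^+$.

\begin{prp}\label{p:Operators}
	The space $L(z)$ is homeomorphic to $B\times\Op(z)$.
\end{prp}
\begin{proof}
	Regard $g\in L(z)$ as a curve in $Sp(2n,\R)/B$. Its lifts to $Sp(2n,\R)$ have logarithmic derivatives of the form $\sum\kappa_if_i+\beta$, where the $f_i$ are the negative Chevalley generators, $\kappa_i>0$ and $\beta$ takes values in $\mathrm{Lie}(B)$. By \cite{DS}, exactly one lift $\tilde g$ has its logarithmic derivative in the canonical form that corresponds to an operator (\ref{e:Operator}). Uniqueness gives $\tilde g(t+1)=s\tilde g(t)$. The curve is recovered from the operator and from $\tilde g(0)\in B$. Finally, $d$ is the degree of $\det^2$ on the positive loop of Lagrangians $g(t)\R^n$, and this degree counts the intersections of the loop with $\R^n$.
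\end{proof}

\begin{prp}\label{p:Submersion}
	The map that sends a smooth periodic control $g^{-1}g'$ with values in the relative interior of $C$ to $g(1)\in K$ is a submersion. The same holds for $C^+$.
\end{prp}
\begin{proof}
	This is clear for $C^+$, which has interior points. For $C$, a covector that annihilates the image of the differential gives a solution of $\xi'=[\xi,\sum\kappa_if_i+\beta]$ in the nilradical of $\mathrm{Lie}(B)$ whose component of height $1$ vanishes. If $\xi_h$ is its lowest component that is not identically zero, then $[\xi_h,\sum\kappa_if_i]=0$. This is impossible, because the bracket with a principal nilpotent element of height $-1$ is injective in positive heights.
\end{proof}

Let $W$ be the Weyl group, with simple reflections $s_i$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$ put
\[
	\acute w=e^{\pi a_{i_1}/2}\cdots e^{\pi a_{i_l}/2},\qquad \grave w=e^{-\pi a_{i_1}/2}\cdots e^{-\pi a_{i_l}/2}.
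\]
These elements depend only on $w$. The $B$--orbits on $K$ will be called \emph{cells}. Each cell contains exactly one element of the form $m\acute w$ with $m\in M$. This cell, denoted by $X_{m\acute w}$, is the diffeomorphic image of the open cube $(0,\pi)^l$ under
\begin{equation}\label{e:Cube}
	(\theta_1,\dots,\theta_l)\mapsto m\,e^{\theta_1a_{i_1}}\cdots e^{\theta_la_{i_l}}.
\end{equation}

For a short root $\alpha=e_i\pm e_j$, let $\sigma_\alpha\in M$ have the entries $-1$ exactly in the positions $i$ and $j$, and $\varphi=0$. For $\alpha=2e_i$, let $\sigma_\alpha$ have the entry $-1$ exactly in the position $i$, and $\varphi=1$. Induction on the length $\ell(w)$ gives
\begin{equation}\label{e:Sigma}
	\sigma(w):=\grave w^{-1}\acute w=\prod_{\alpha>0,\; w\alpha<0}\sigma_\alpha .
\end{equation}
Let $\eta=\acute w_0$, where $w_0$ is the longest element. Then $\grave w_0=\eta^{-1}$ and $\eta^2=\sigma(w_0)=(-1,n)\in Z$.

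\section{Directed sheaves}

In this Section we construct sheaves whose stalks are the chain complexes of $L(z)$ and $L^+(z)$.

Sheaves take values in the derived $\infty$-category of abelian groups. All functors are derived, and degrees are homological. We use proper base change and the projection formula freely \cite{KS}. The convolution of sheaves on $K$ has stalks
\[
	(F*F')_y=\Gamma_c\big(g\in K;\; F_g\otimes F'_{g^{-1}y}\big).
\]
The skyscraper sheaf at $g$ is denoted by $\delta_g$, and $\delta=\delta_1$ is the unit.

For a continuous map $Y\to K$ and an open set $V\subseteq K$, let $Y_V$ be the preimage of $V$. The functor $V\mapsto C_*(Y_V)$ is a cosheaf. By the Verdier equivalence between sheaves and cosheaves \cite[5.5.5]{Lu}, there is a sheaf $\sh{Y}$ such that
\[
	\Gamma_c(V;\sh{Y})=C_*(Y_V).
\]
The K\"unneth formula gives $\sh{Y}*\sh{Y'}=\sh{Y\times Y'}$. Subsets of $\mathfrak u(n)$ are mapped to $K$ by the exponential map.

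For $X\in\mathfrak u(n)$, let $P_X$ be the proper direct image of $\Z_{[0,\infty)}$ under $\theta\mapsto e^{\theta X}$. For $X\neq0$, the cone of $\delta\to\sh{\R_{\geq0}X}$ is $P_X[1]$.

\begin{df}
	A sheaf $F$ is \emph{right $X$--directed} if $F*P_X=0$, and \emph{left $X$--directed} if $P_X*F=0$. For $J\subseteq\{1,\dots,n\}$, it is right (left) \emph{$J$--directed} if it is right (left) $a_i$--directed for all $i\in J$. We omit $J$ when $J=\{1,\dots,n\}$.
\end{df}

For a closed convex cone $D\subseteq\mathfrak u(n)$, let $\cP(D)=L^1([0,1],D)$. This is the space of paths $g$ with $g(0)=1$ and $g^{-1}g'\in D$, and we map it to $K$ by $g\mapsto g(1)$. Put
\[
	A_D=\sh{\cP(D)},\qquad A=A_C,\qquad A^+=A_{C^+}.
\]
The constant path gives a map $\delta\to A_D$. The next proposition has an obvious left-handed version.

\begin{prp}\label{p:Directions}
	Let $D(F)$ be the set of all $X$ such that $F$ is right $X$--directed.
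	\begin{enumerate}
	\item $D(F)$ is a convex cone.
	\item If $D\subseteq D(F)$, then $F\to F*\sh{D}$ and $F\to F*A_D$ are isomorphisms.
	\item If $\pm X\in D(F)$, then $D(F)$ is invariant under $\Ad(e^{\theta X})$ for all $\theta$.
	\end{enumerate}
\end{prp}
\begin{proof}
	(1) A sheaf on $K\times\R$ is annihilated by convolution with $\Z_{[0,\infty)}$ along $\R$ if and only if its microsupport lies in $\{\tau\leq0\}$, where $\tau$ is the covector coordinate of $\R$ (\cite{T,GuS}; see \cite{RS} for unbounded complexes). Apply this to the inverse image of $F$ under the submersion $(g,\theta)\mapsto ge^{\theta X}$. It follows that $X\in D(F)$ if and only if every covector in the microsupport of $F$ is non-positive on the left invariant field $X$. This condition is convex.

	(2) Let $\Sigma$ be the set of unit vectors in $D$. Then $D$ is obtained from $\Sigma\times[0,\infty)$ by collapsing $\Sigma\times\{0\}$. So the cone of $\delta\to\sh{D}$ is the proper direct image of $\omega_\Sigma\boxtimes\Z_{[0,\infty)}[1]$, where $\omega_\Sigma$ is the dualizing sheaf. Its convolution with $F$ has zero stalks, as one sees by integrating over the rays first. Hence $F\to F*\sh{D^N}$ is an isomorphism for every $N$.

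	Identify $D^{2^j}$ with the space of step functions on the dyadic subdivision of $[0,1]$ of level $j$. The averaging operators converge to the identity uniformly on compact subsets of $\cP(D)$. Straight line homotopies then show that $\operatorname{colim}_jD^{2^j}\to\cP(D)$ is a weak equivalence over every open subset of $K$. Thus $A_D=\operatorname{colim}_j\sh{D^{2^j}}$, which proves (2).

	(3) By (2) we have $F\cong F*\sh{\R X}$. Therefore $F\cong F*\delta_g$ for $g=e^{\theta X}$, and $\delta_g*P_{X'}*\delta_{g^{-1}}=P_{\Ad(g)X'}$.
\end{proof}

\begin{prp}\label{p:Stalks}
	The sheaf $A_D$ is left and right $X$--directed for all $X\in D$, and both unit maps $A_D\to A_D*A_D$ are isomorphisms. For $z\in Z$,
	\[
		A_z\cong C_*(L(z))[n^2],\qquad A^+_z\cong C_*(L^+(z))[n^2].
	\]
\end{prp}
\begin{proof}
	The inclusions of $\cP(D)$ into $\cP(D)\times\R_{\geq0}X$ and into $\cP(D)\times\cP(D)$ are homotopy equivalences over $K$. The inverse maps are concatenations, and the homotopies move the point at which a path is cut. The same holds with the factors in the opposite order.

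	By smoothing and straight line homotopies, $\cP(D)$ may be replaced with the space $Y$ of smooth periodic controls in the relative interior of $D$. By \ref{p:Submersion}, the map $Y\to K$ is locally the projection of a product. The Gysin map $\sh{Y}_z\to C_*(Y_z)[\dim K]$ is an isomorphism for open subsets of a product. Both sides are cosheaves on $Y$, so it is an isomorphism for $Y$.
\end{proof}

Let $\cH$ be the category of sheaves that are constant on every cell. It is closed under colimits, under inversion in $K$ and under translations by $M$. It is also closed under convolution. Indeed, by (\ref{e:Cube}) it suffices to multiply the constant sheaf of a cell $X_{m\acute w}$ by that of $X_{\acute s_i}$. If $\ell(ws_i)>\ell(w)$, the result is the constant sheaf of a cell. Otherwise we split off $X_{\acute s_i}$ from the first factor, and the claim reduces to the one-dimensional group $e^{\R a_i}$, where it is clear.

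Let $W_J\subseteq W$ be generated by $\{s_i:i\in J\}$, and let $K_J\subseteq K$ be generated by $M$ and the groups $e^{\R a_i}$, $i\in J$. Then $K_J$ is the union of the cells through the points $m\grave w$, where $m\in M$ and $w\in W_J$.

\begin{prp}\label{p:Cells}
	Let $F\in\cH$, $m\in M$ and $w\in W_J$.
	\begin{enumerate}
	\item If $F$ is right $J$--directed, then $F_{m\grave w}\cong F_m$. If $F$ is left $J$--directed, then $F_{\grave wm}\cong F_m$.
	\item If $F$ is right directed and $z\in Z$, there are natural isomorphisms
	\[
		\Hom(\delta_z*A,F)\cong\Hom(\delta_z,F)\cong F_{z\eta^2}[-n^2].
	\]
	\item $A\in\cH$.
	\end{enumerate}
\end{prp}
\begin{proof}
	(1) If $F*P_{a_i}=0$, then $\Gamma_c$ of $F$ vanishes on every half-open arc $\{ge^{-\theta a_i}:0\leq\theta<\pi\}$. If $g=m\grave w$ and $\ell(ws_i)>\ell(w)$, the interior of this arc lies in a single cell. Hence the generization map $F_{m\grave w}\to F_{m\grave w\grave s_i}$ is an isomorphism. Now use induction on the length. The left-handed case is symmetric.

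	(2) The first isomorphism holds because $A$ is idempotent and $F\cong F*A$. The cone of $\delta\to\sh{[0,\pi)a_i}=\sh{X_{\acute s_i}}$ is built from two translates of $P_{a_i}$, so it is annihilated by $-*A$. By (\ref{e:Cube}), $\sh{X_{z\eta}}*A\cong\delta_z*A$. The cell $X_{z\eta}$ is open and contractible. Therefore
	\[
		\Hom(\delta_z,F)\cong\Hom(\Z_{X_{z\eta}}[n^2],F)\cong F_{z\eta}[-n^2],
	\]
	and (1) applies because $z\eta=z\eta^2\grave w_0$.

	(3) The sheaves $A_i=\sh{\R_{\geq0}a_i}$ lie in $\cH$. Let $A'\in\cH$ be the colimit of the initial segments of the infinite product $A_1*\dots*A_n*A_1*\dots*A_n*\cdots$. The segments that end with $A_i$ are cofinal, so $A'$ is right directed. Hence $A'\cong A'*A$ by \ref{p:Directions}. On the other hand, $A'*A\cong A$ by \ref{p:Stalks}.
\end{proof}

\section{The algebra of closed curves}

In this Section we assemble the complexes $C_*(L(z))$ into an algebra, and we identify the passage from $L$ to $L^+$ with a localization.

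Let $R=\bigoplus_{z\in Z}R_z$, where $R_z=\Hom(\delta_z*A,A)$. It is an algebra under composition, graded by $Z$. By \ref{p:Stalks} and \ref{p:Cells},
\begin{equation}\label{e:R}
	R_z\cong C_*(L(z\eta^2)).
\end{equation}
The proper direct image $\bar A$ of $A$ on the group $K/Z$ is idempotent, and its endomorphism algebra is $R$ by \ref{p:Cells}.(2). The sheaf $\bar A$ is the unit of the monoidal category of sheaves $F$ on $K/Z$ with $F\cong\bar A*F*\bar A$. Hence $R$ is an $E_2$--algebra \cite[5.3]{Lu}. In particular $H_0(R)$ is commutative, and its product agrees with the one induced by concatenation of paths.

For $i<n$, the loop $\theta\mapsto e^{\theta a_i}$, $0\leq\theta\leq2\pi$, is closed in $K$. It defines a class $x_i\in H_0(R_1)$. Put $E_i=\sh{\R a_i}$.

\begin{prp}\label{p:Localization}
	For $i<n$ we have $E_i*A\cong A[x_i^{-1}]\cong A^+$. Consequently, the component of weight $z$ of $R^+:=R[x_1^{-1}]$ is $C_*(L^+(z\eta^2))$.
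\end{prp}
\begin{proof}
	The sheaf $E_i$ is the telescope of the endomorphism of $\sh{\R_{\geq0}a_i}$ given by the translation by $2\pi$. Hence $E_i*A\cong A[x_i^{-1}]\cong A*E_i$. The cone $D(A[x_i^{-1}])$ thus contains $C$ and $-a_i$. We have $\Ad(e^{\pi a_j})a_k=-a_k$ when $j,k<n$ and $|j-k|=1$. So, by \ref{p:Directions}.(3), this cone contains $\pm a_j$ for all $j<n$ and is invariant under $SO(n)$. Being convex, it contains $C^+$. Therefore $A[x_i^{-1}]\cong A*E_i*A^+\cong A^+$. The last claim follows from \ref{p:Stalks} and \ref{p:Cells}.(2).
\end{proof}

\begin{prp}\label{p:Augmentation}
	There is a ring homomorphism $\varepsilon:H_0(R)\to\Z$ that vanishes on $x_1$ and on all components of non-trivial weight.
\end{prp}
\begin{proof}
	Since $C$ contains no line, there is a smooth function $h$ near $1\in K$ with $h(1)=0$ and $Xh\geq|X|$ for all $X\in C$. Choose $\rho>0$ that is smaller than the length of the loop defining $x_1$, and so small that paths of length at most $\rho$ stay in the domain of $h$ and away from $Z\setminus\{1\}$. If $V$ is a small neighborhood of $z\in Z$, then every path in $\cP(C)_V$ has length either less than $\rho/3$ or greater than $\rho$. Call the paths of the first kind short. They form an open and closed subset, which is empty for $z\neq1$.

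	A class in $H_0(R_z)$, that is, a map $\delta_z\to A$, gives compatible elements of the groups $H_0(\cP(C)_V)$. Let $\varepsilon$ be the sum of the coefficients of the short components. For sufficiently small neighborhoods, a concatenation is short if and only if both of its factors are. Hence $\varepsilon$ is multiplicative.
\end{proof}

By (\ref{e:R}), $R$ has no homology in negative degrees. So $\varepsilon$ makes $\Z$ an $R$--module. All $R$--modules below are graded by $Z$, and we call a module $N$ \emph{torsion} if $N[x_1^{-1}]=0$. Let $N\mapsto F_N=N\otimes_RA$ be the colimit preserving functor that sends the free module on a generator of weight $z$ to $\delta_z*A$. The sheaf $F_N$ lies in $\cH$ and is directed on both sides.

\begin{lem}\label{l:Flip}
	Let $F$ be left and right $a_i$--directed, and let $E_i*F=0$. If $m\in M$ and $\Ad(m)a_i=-a_i$, then $F_m=0$.
\end{lem}
\begin{proof}
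	Pull $F$ back along $\theta\mapsto me^{\theta a_i}=e^{-\theta a_i}m$. The three assumptions say that $\Gamma_c$ vanishes on $(-\infty,0]$, on $[0,\infty)$ and on $\R$. By the Mayer--Vietoris sequence, it vanishes on $\{0\}$.
\end{proof}

\begin{prp}\label{p:Modules}
	For an $R$--module $N$ and $z\in Z$,
	\[
		(F_N)_{z\eta^2}\cong N_z[n^2],\qquad (F_N*F_\Z)_{z\eta^2}\cong (N\otimes_R\Z)_z[n^2].
	\]
	If $N$ is torsion, then $F_N$ has zero stalks on $M\setminus Z$.
\end{prp}
\begin{proof}
	By \ref{p:Cells}.(2), the functors $\Hom(\delta_z*A,-)$ preserve colimits of right directed sheaves in $\cH$. This gives the first formula. It also shows that $N\mapsto\bigoplus_z\Hom(\delta_z*A,F_N*F_\Z)$ is the tensor product with its value on $R$. That value is $\Z$, concentrated in degree $0$, and $H_0(R)$ acts on it through $\varepsilon$ by the interchange law. This gives the second formula.

	If $N$ is torsion, then $E_i*F_N\cong N\otimes_RA^+=0$ for all $i<n$ by \ref{p:Localization}. Now apply \ref{l:Flip}.
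\end{proof}

\section{The parabolic filtration}\label{s:Filtration}

In this Section we calculate the stalks of $F_N*F_\Z$ by cutting $K$ into cosets of smaller and smaller subgroups $K_J$.

\begin{df}
	Let $\mu\in M$. \emph{A $J$--pair of class $\mu$} is a pair of sheaves $F,F'\in\cH$ supported on $K_J$ such that
	\begin{itemize}
	\item $F$ is right $J$--directed and $F'$ is left $J$--directed,
	\item there are $m,m'\in M$ with $m'm=\mu$ such that $F$ has zero stalks on $M\setminus mZ$ and $F'$ has zero stalks on $M\setminus m'Z$.
	\end{itemize}
	\emph{The value} of the pair is the complex $(F*F')_1$.
\end{df}

\begin{prp}\label{p:Vanishing}
	Let $J\subseteq\{1,\dots,n-1\}$. If $\Ad(\mu)a_i=-a_i$ for some $i\in J$, then every $J$--pair of class $\mu$ has value $0$.
\end{prp}
\begin{proof}
	Put $G=\delta_{m^{-1}}*F$ and $G'=F'*\delta_{m'^{-1}}$. These sheaves vanish on $M\setminus Z$, and the value of the pair is $(G*G')_{\mu^{-1}}$.

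	We claim that $P_{a_i}*G=0$ and $E_i*G=0$. Both sheaves lie in $\cH$, are supported on $K_J$ and are right $J$--directed. By \ref{p:Cells}.(1) it suffices to check their stalks at the points $y\in M$. The circle $e^{\R a_i}y=ye^{\R a_i}$ meets $M$ in $y$ and $ye^{\pi a_i}$. Since $n\geq3$, we have $e^{\pi a_i}\notin Z$, so at most one of these points lies in $Z$. If neither does, then $G$ vanishes on the circle.

	Suppose that $z\in Z$ is one of them. Then the inverse image of $G$ under $\theta\mapsto e^{\theta a_i}z=ze^{\theta a_i}$ is a sum of constant sheaves on the intervals $(2\pi j-\pi,2\pi j]$. Up to a shift, the stalks in question are $\Gamma_c$ of this sheaf on $(-\infty,0]$, $(-\infty,\pi]$ or $\R$. Each interval is contained in such a set or disjoint from it, and $\Gamma_c$ of a half-open interval is zero. This proves the claim.

	In the same way $G'*P_{a_i}=0$. Hence \ref{l:Flip} applies to $G*G'$.
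\end{proof}

\begin{prp}\label{p:Descent}
	Let $J'\subseteq J$, and assume that $\mu$ commutes with $K_J$. The value of a $J$--pair of class $\mu$ has a finite filtration whose quotients are indexed by the shortest representatives $v$ of the cosets in $W_J/W_{J'}$. The quotient indexed by $v$ is the value of a $J'$--pair of class $\mu\sigma(v)^{-1}$, shifted by $[-\ell(v)]$.
\end{prp}
\begin{proof}
	The value is $\Gamma_c(g\in K_J;F_g\otimes F'_{g^{-1}})$. Stratify $K_J$ by the preimages of the Schubert cells of $K_J/K_{J'}$. Multiplication identifies the stratum of $v$ with $X_{\grave v}\times K_{J'}$, and the sheaf is constant along the first factor. So this stratum contributes $(F^v*F'^v)_1[-\ell(v)]$, where
	\[
		F^v_l=F_{\grave vl},\qquad F'^v_l=F'_{l\grave v^{-1}}\qquad(l\in K_{J'}).
	\]
	These sheaves are right and left $J'$--directed, respectively. Put $u=v^{-1}$, so that $\grave u=\acute v^{-1}$. For $l\in M$, \ref{p:Cells}.(1) gives
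	\[
		F^v_l\cong F_{\grave vl\grave v^{-1}},\qquad F'^v_l\cong F'_{\acute vl\grave v^{-1}}.
	\]
	Thus $m$ and $m'$ are replaced by $\grave v^{-1}m\grave v$ and $\acute v^{-1}m'\grave v$. The new class is $\acute v^{-1}\mu\grave v=\mu\sigma(v)^{-1}$.
\end{proof}

\begin{prp}\label{p:Filtration}
	Let $N$ be a torsion $R$--module. The complex $N\otimes_R\Z$ has a finite filtration whose quotients are indexed by the subsets $I\subseteq\{1,\dots,n\}$. The quotient indexed by $I$ is $N$, with degrees raised by $\sum_{i\in I}(|\xi_i|+1)$ and weights multiplied by the weight of $\prod_{i\in I}\xi_i$.
\end{prp}
\begin{proof}
	Fix $z\in Z$. By \ref{p:Modules}, the complex $(N\otimes_R\Z)_z[n^2]$ is the value of the pair
	\[
		F=F_N,\qquad F'=F_\Z*\delta_{(z\eta^2)^{-1}},
	\]
	which has class $1$. Apply \ref{p:Descent} along the chain
	\[
		\{1,\dots,n\}\supset\{1,\dots,n-1\}\supset\dots\supset\{1\}\supset\emptyset.
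	\]
	At every step we discard the quotients that vanish by \ref{p:Vanishing}. The remaining ones satisfy the assumption of \ref{p:Descent} for the next step.

	\emph{The first step.} Number the coordinates backwards. The inversion sets of the elements $v$ then have the form $\{e_i+e_j:(i,j)\in\nu\}$, where $\nu$ runs over the self-conjugate Young diagrams in the $n\times n$ square. If $\nu$ has $b$ diagonal boxes, then $\ell(v)=(|\nu|+b)/2$. By (\ref{e:Sigma}), $\sigma(v)$ has the entries $(-1)^{\nu_i}$ and $\varphi=b$. So $v$ remains if and only if the row lengths $\nu_1,\dots,\nu_n$ have the same parity.

	If they are all even, then $\nu$ is obtained from a self-conjugate diagram in the square of side $\lfloor n/2\rfloor$ by replacing every box with a $2\times2$ block. Such a diagram is a union of diagonal hooks of distinct sizes $2j-1$, where $j\leq\lfloor n/2\rfloor$. The $j$--th hook contributes $4j-1=|\xi_{2j-1}|+1$ to $\ell(v)$ and $(1,2)$ to $\sigma(v)$. If the rows are all odd, then $\nu_1=n$, so $n$ is odd. In this case $\nu$ is the union of the largest hook and of a diagram of the previous kind. The largest hook contributes $n=|\xi_n|+1$ and $(-1,1)$.

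	\emph{The other steps.} Return to the usual numbering, and let $J=\{1,\dots,k-1\}$ with $2\leq k\leq n$. The current class is scalar on the first $k$ coordinates. The inversion sets are $\{e_i-e_k:k-j\leq i<k\}$ for $0\leq j<k$. The new class is scalar on the first $k-1$ coordinates only if $j=0$ or $j=k-1$. Call $k$ active in the second case. Then $\ell(v)=k-1$, and $\sigma(v)$ has $\varphi=0$ and the entries $-1$ exactly in the first $2\lfloor k/2\rfloor$ positions.

	The value of an $\emptyset$--pair vanishes unless its class lies in $Z$. This happens if and only if, for every $j$ with $2j<n$, the numbers $2j$ and $2j+1$ are both active or both inactive. An active couple contributes $4j-1=|\xi_{2j}|+1$ and $(1,0)$. If $n$ is even, then $k=n$ is unconstrained and contributes $n-1=|\xi_n|+1$ and $(-1,0)$.

	\emph{The quotients.} The remaining elements $w\in W$, which are the products of the chosen $v$, thus correspond to the subsets $I'\subseteq\{1,\dots,n\}$. We have $\ell(w)=\sum_{i\in I'}(|\xi_i|+1)$, and $\sigma(w)\in Z$ is the weight of $\prod_{i\in I'}\xi_i$. The full set corresponds to $w_0$.

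	On $M$, the sheaf $F'$ has the stalk $\Z[n^2]$ at $z^{-1}$ and is zero elsewhere. By \ref{p:Cells}.(1), the only cell over $w$ that contributes is the one through $m\grave w$ with $m=z\sigma(w)$. Its contribution to $(N\otimes_R\Z)_z$ is
	\[
		N_{z\sigma(w)\eta^{-2}}\,[n^2-\ell(w)].
	\]
	Since $\ell(w_0)=n^2$ and $\sigma(w_0)=\eta^2$, this is the required quotient for the complement $I$ of $I'$.
\end{proof}

\section{The polynomial summand}

In this Section we split the algebra $R$ and calculate the homology of the factor on which $x_1$ vanishes. We use repeatedly that the numbers $|\xi_i|+1$ are odd and at least $3$.

\begin{prp}\label{p:Splitting}
	We have $R\cong R^+\times Q$, where $Q$ is an $E_2$--algebra with $H_0(Q)=\Z$ and $\Z\otimes_Q\Z\cong\Z\otimes_R\Z$.
\end{prp}
\begin{proof}
	Let $N$ be a non-zero torsion module whose lowest homology group lies in degree $j$. By \ref{p:Filtration}, the lowest homology group of $N\otimes_R\Z$ also lies in degree $j$ and is isomorphic to $H_j(N)$.

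	Let $N$ be the fiber of $R\to R^+$. It is torsion and bounded below. Since $\varepsilon(x_1)=0$, we have $R^+\otimes_R\Z=0$, and so $N\otimes_R\Z\cong\Z$. Therefore $N$ has no homology in negative degrees and $H_0(N)\cong\Z$. The surjection of $H_0(R)$--modules $H_0(N)\to H_0(N\otimes_R\Z)=\Z$ must then be an isomorphism. Let $f\in H_0(R_1)$ be the image of the generator that is mapped to $1$. Then $\varepsilon(f)=1$ and $yf=\varepsilon(y)f$ for all $y\in H_0(R)$. In particular, $f^2=f$ and $x_1f=0$.

	The torsion module $(1-f)N$ is annihilated by $-\otimes_R\Z$, so it is zero. Hence $(1-f)R\cong(1-f)R^+=R^+$. Put $Q=fR$; it is the endomorphism algebra of the idempotent sheaf $f\bar A$.
\end{proof}

\begin{prp}\label{p:Polynomial}
	As an abelian group graded by degrees and weights, $H_*(Q)$ is isomorphic to $\Z[\xi_1,\dots,\xi_n]$.
\end{prp}
\begin{proof}
	By \ref{p:Filtration}, $\Z\otimes_Q\Z$ has finitely generated homology. Since $H_0(Q)=\Z$, the bar spectral sequence shows by induction that every group $H_j(Q)$ is finitely generated. The polynomial ring lies in even degrees. It is therefore enough to prove the claim with coefficients in an arbitrary field $k$.

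	The bar construction of an augmented $E_2$--algebra is a bialgebra \cite[5.2]{Lu}. So the dual $\mathcal E$ of $H_*(\Z\otimes_Q\Z;k)$ is a finite-dimensional connected graded Hopf algebra. As an algebra, it is also graded by weights. Let $p(t)$ be its Poincar\'e polynomial, and put $u(t)=\prod_i(1+t^{|\xi_i|+1})$. By \ref{p:Filtration},
	\begin{equation}\label{e:Morse}
		u(t)-p(t)=(1+t)q(t),
	\end{equation}
	where $q$ has non-negative coefficients.

	Filter $\mathcal E$ by the powers of its augmentation ideal. The Hopf algebra $\gr\mathcal E$ is primitively generated. By \cite{MM} it is the enveloping algebra of a graded Lie algebra $\mathfrak l$ (the restricted one if $\operatorname{char}k>0$). By the Poincar\'e--Birkhoff--Witt theorem, $p(t)$ is a product with one factor for every basis element of $\mathfrak l$. For an element of degree $j$ this factor is $1+t^j+O(t^{2j})$, and it equals $1+t^j$ if $j$ is odd.

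	Let $\alpha_j=\dim\mathfrak l_j$, and let $\beta_j$ be the number of $i$ with $|\xi_i|+1=j$. Suppose that $j$ is the least number with $\alpha_j\neq\beta_j$. By (\ref{e:Morse}), $j\geq2$. The factors of $p$ and $u$ that come from degrees below $j$ coincide, and their product is $1+O(t^3)$. Hence
	\[
		u(t)-p(t)=(\beta_j-\alpha_j)t^j+(\beta_{j+1}-\alpha_{j+1})t^{j+1}+O(t^{j+2}).
	\]
	Now (\ref{e:Morse}) gives $\beta_{j+1}-\alpha_{j+1}\geq\beta_j-\alpha_j>0$. So $\beta_j$ and $\beta_{j+1}$ are both positive. This is impossible, because one of $j$, $j+1$ is even.

	Thus $p=u$ and $\mathfrak l$ lies in odd degrees. It follows that $\gr\mathcal E$ is an exterior algebra on generators of degrees $|\xi_i|+1$. There is no cancellation in the filtration \ref{p:Filtration} for $N=\Z$, so these generators are dual to classes having the weights of the $\xi_i$. Consider the spectral sequences of May and of Eilenberg and Moore,
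	\[
		\operatorname{Ext}_{\gr\mathcal E}(k,k)\Rightarrow\operatorname{Ext}_{\mathcal E}(k,k),\qquad
		\operatorname{Ext}_{\mathcal E}(k,k)\Rightarrow H_*(Q;k).
	\]
	They preserve weights, and they converge because $Q$ is connected and $\mathcal E_1=0$. The first one starts with $k[\xi_1,\dots,\xi_n]$, which lies in even total degrees. Hence both collapse.
\end{proof}

\section{Positive loops of Lagrangians}

In this Section we replace $L^+(s,d)$ by a subspace defined by a holomorphic condition. Put $\zeta=e^{2\pi\ii t}$.

Identify the Lagrangian Grassmannian with the space of symmetric unitary matrices. Let $\cS$ be the space of smooth loops $S$ in it such that $S=I$ at $t=0$, the loop $\det S$ has degree $d$, and $-\ii S'S^{-1}$ is positive definite. If $S=gg^T$, then $-\ii S'S^{-1}=2g\operatorname{Im}(g^{-1}g')g^{-1}$. So we have a map
\[
	p:L^+(s,d)\ni g\mapsto gg^T\in\cS.
\]
It is a principal bundle for the group of smooth based loops in $SO(n)$. Local sections are given by $S\mapsto g_0(g_0^{-1}Sg_0^{-T})^{1/2}$. Let $\cR_0\subseteq\cS$ consist of the loops that extend holomorphically to the disc $|\zeta|<1$ and vanish at $\zeta=0$.

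\begin{prp}\label{p:Rational}
	The inclusion $p^{-1}(\cR_0)\subseteq L^+(s,d)$ induces an isomorphism in homology. Moreover, every loop of symmetric unitary matrices based at $I$ that is holomorphic in the disc and vanishes at $0$ is positive.
\end{prp}
\begin{proof}
	Put $x=-\cot\pi t$ and $\Phi(x)=\ii(I+S)(I-S)^{-1}$. This is a real symmetric matrix function. Its finite poles $x_1<\dots<x_k$ are the points at which the real subspace $V_j=\ker(S-I)\cap\R^n$ is non-zero. The numbers $m_j=\dim V_j$ add up to $d-n$. Given the $x_j$ and $V_j$, the loops in $\cS$ correspond to the functions $\Phi$ such that
	\begin{itemize}
	\item $\Phi'$ is positive definite away from the poles,
	\item near $x_j$ we have $\Phi=P_j/(x_j-x)+\Phi_j$, where $P_j\geq0$ has image $V_j$, the function $\Phi_j$ is smooth, and $\Phi_j'(x_j)$ is positive definite on $V_j^\perp$,
	\item for some $P_\infty>0$, the function $\Phi-P_\infty x$ is smooth at infinity.
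	\end{itemize}
	The second condition is obtained by passing to the chart in which the block $\Phi|_{V_j}$ is inverted. All three conditions are convex.

	Let $\cR\subseteq\cS$ correspond to the functions
	\[
		\Phi(x)=P_\infty x+P_0+\sum_j\frac{P_j}{x_j-x}=P_\infty x+P_0+b^T(T-x)^{-1}b.
	\]
	Here $T$ is a symmetric matrix of size $d-n$, and the columns of $b$ generate $\R^{d-n}$ under $T$. The pair $(T,b)$ is unique up to a free action of $O(d-n)$, so $\cR$ is a manifold. By the Herglotz representation, $\cR$ consists exactly of the based symmetric unitary loops of degree $d$ that are holomorphic in the disc and have norm less than $1$ at $\zeta=0$. This proves the last claim. The contractible group of maps $\Phi\mapsto a\Phi a^T+a'$, where $a$ is triangular with positive diagonal and $a'$ is symmetric, acts simply transitively on the Siegel half-space. So $\cR$ is the product of this group and of $\cR_0=\{\Phi(\ii)=\ii I\}$. It remains to compare $\cR$ with $\cS$.

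	Stratify $\cS$ by the compositions $(m_1,\dots,m_k)$ of $d-n$. Only coarser compositions occur in the closure of a stratum. Locally, a stratum is defined by the condition that for each $j$ the smooth matrix function $-(\Phi|_{V_j})^{-1}$, whose derivative is positive definite, vanishes somewhere near $x_j$. So it is a submanifold of codimension $\sum_j\big(\binom{m_j+1}{2}-1\big)$. The manifold $\cR$ is transversal to it, because the restriction of $T$ to each of its eigenspaces can be perturbed by an arbitrary symmetric matrix.

	Both the stratum and its intersection with $\cR$ are bundles with non-empty convex fibers over the space of sequences $(x_j,V_j)$. So the inclusion of one in the other is a weak equivalence. All these properties are preserved by pulling back along $p$. The claim follows by adding the strata one at a time, using the Thom isomorphism with twisted coefficients and the five lemma.
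\end{proof}

\section{Integral lattices}\label{s:Lattices}

In this Section we decompose $p^{-1}(\cR_0)$, up to homotopy, into contractible complex submanifolds and complete the proofs.

Let $\cW$ be the Wiener algebra of absolutely convergent series in $\zeta^{\pm1}$, and let $\cW_+$ be its subalgebra of power series. Put $\mathrm{Gr}=GL_n(\cW)/GL_n(\cW_+)$. Assign to the monomial $\zeta^kE_{ij}$ \emph{the level} $kn+j-i$. Let $\cU$ be the group of loops that are holomorphic and invertible for $1\leq|\zeta|\leq\infty$ and differ from $I$ by terms of negative level. We use the following forms of the Iwasawa and Birkhoff factorizations (\cite{GK}, \cite[Chapter 8]{PS}).
\begin{itemize}
\item The group of based unitary loops is mapped homeomorphically onto $\mathrm{Gr}$.
\item $\mathrm{Gr}$ is the disjoint union of the orbits $\Sigma_\lambda=\cU\zeta^\lambda$, $\lambda\in\Z^n$. They are complex submanifolds of finite codimension. In each component of $\mathrm{Gr}$, the orbits of codimension at most a given number are finite in number and their union is open.
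\end{itemize}

Choose a unitary basis of $\mathbb C^n$ in which the standard symmetric bilinear form has the antidiagonal matrix $J=\sum_iE_{i,n+1-i}$. Let $Y\subseteq\mathrm{Gr}$ be the set of the classes of loops $h$ such that $\det h$ has degree $(d-n+cn)/2$ and
\begin{equation}\label{e:Integral}
	h^TJh\ \text{ has entries in }\ \zeta^c\cW_+ .
\end{equation}
This condition says that the form $\zeta^{-c}J$ is integral on the lattice $h\cW_+^n$.

\begin{prp}\label{p:Model}
	The space $p^{-1}(\cR_0)$ is weakly equivalent to $Y$.
\end{prp}
\begin{proof}
	In the original basis, put $h=g^T$ if $s=1$, and $h=e^{-\pi\ii t}g^T$ if $s=-1$. Then $h$ is a based unitary loop, $\det h$ has degree $(d-n+cn)/2$, and $h^Th=\zeta^{c-1}gg^T$. By the last claim of \ref{p:Rational}, this identifies $p^{-1}(\cR_0)$ with the set of smooth loops in $Y$. Both spaces are principal bundles over $\cR_0$. Their structure groups, the smooth and the Wiener based loops in $SO(n)$, are weakly equivalent.
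\end{proof}

\begin{prp}\label{p:Strata}
	The set $Y$ is a complex Banach submanifold of $\mathrm{Gr}$. If $\lambda\in\Lambda(s,d)$, then $Y\cap\Sigma_\lambda$ is a contractible complex submanifold of $Y$ of codimension $r(\lambda)$. Otherwise it is empty.
\end{prp}
\begin{proof}
	The map $h\mapsto h^TJh$ is a submersion from $GL_n(\cW)$ to the space of symmetric matrices over $\cW$, and (\ref{e:Integral}) defines a complemented linear subspace of the target. This proves the first claim.

	Assign to the term $\zeta^k$ in the position $(i,j)$ of a symmetric matrix the level $kn+i+j-n-1$. Then $J$ has level $0$, and $u\mapsto u^TJu$ is a submersion from $\cU$ to the affine space $J+\{\text{terms of negative level}\}$. For $h=u\zeta^\lambda$, the condition (\ref{e:Integral}) says that
	\begin{equation}\label{e:Linear}
		\text{the coefficient of $\zeta^k$ in $(u^TJu)_{ij}$ vanishes for $k<c-\lambda_i-\lambda_j$.}
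	\end{equation}
	In level $0$, this is the condition $\lambda_i+\lambda_{n+1-i}\geq c$. Together with the condition on the degree, it means that $\lambda\in\Lambda(s,d)$. In that case (\ref{e:Linear}) defines a non-empty affine subspace, so $Y\cap\Sigma_\lambda$ is a submanifold. Multiplying the terms of level $-l$ in $u$ by $\tau^l$, for $0\leq\tau\leq1$, preserves $\cU$ and (\ref{e:Linear}). This contracts $Y\cap\Sigma_\lambda$ to the point $\zeta^\lambda$.

	It remains to find the codimension at this point. The tangent space of $\mathrm{Gr}$ is topologically spanned by the monomials $\zeta^kE_{ij}$ with $k<\lambda_i-\lambda_j$. None of them has level $0$, and the number of those of positive level is the first sum in $r(\lambda)$. The tangent space of $Y$ is the kernel of a level preserving surjection onto the space of the coefficients listed in (\ref{e:Linear}), with $i\leq j$. The number of these coefficients that have positive level is the second sum in $r(\lambda)$. The tangent space of $Y\cap\Sigma_\lambda$ is the part of this kernel of negative level, so its codimension is $r(\lambda)$.
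\end{proof}

\begin{proof}[\textbf{Proof of \ref{t:Split}}]
	Put $z=(-s,d-n)$, so that $z\eta^2=(s,d)$. By \ref{p:Operators} and (\ref{e:R}), we have $H_*(\Op(s,d))\cong H_*(R_z)$. By \ref{p:Splitting}, this is $H_*(R^+_z)\oplus H_*(Q_z)$. The two summands are identified in \ref{p:Localization} and \ref{p:Polynomial}.
\end{proof}

\begin{proof}[\textbf{Proof of \ref{t:Lattices}}]
	By \ref{p:Rational} and \ref{p:Model}, we have $H_*(L^+(s,d))\cong H_*(Y)$. Enumerate $\Lambda(s,d)$ so that the codimensions of the orbits $\Sigma_\lambda$ do not decrease. The initial unions of the strata $Y\cap\Sigma_\lambda$ are then open, and they exhaust $Y$. By \ref{p:Strata} and the Thom isomorphism, the relative homology of two consecutive unions is $\Z$, in degree $2r(\lambda)$. These degrees are even, so all the connecting homomorphisms vanish.
\end{proof}

\end{document}
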